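\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\CDF}{CDF}
\DeclareMathOperator{\DF}{DF}
\renewcommand{\phi}{\varphi}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Fp}{\F_p}
\newcommand{\Fpu}{\Fp^*}
\newcommand{\ZN}{\Z/N\Z}
\newcommand{\mchars}{\widehat{\Fpu}}
\newcommand{\conj}[1]{\overline{#1}}
\newcommand{\sums}[1]{\sum_{\substack{#1}}}
\newcommand{\ceil}[1]{\lceil{#1}\rceil}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\title[Crosscorrelation of Character Combination Sequences]{A Short Proof of the Crosscorrelation Formula for Character Combination Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
A short proof is given of the formula of Boothby and Katz for the asymptotic crosscorrelation demerit factor of sequences built from linear combinations of multiplicative characters.
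The three-dimensional exponential sum estimate that underlies the original proof is replaced by the identity for the borrow in a subtraction, which reduces it to the Fourier coefficients of one sawtooth function.
Only the basic properties of Gauss sums and Weil's bound are quoted.
It is also shown that one logarithm can be removed from the hypothesis of the theorem.
\end{abstract}
\maketitle

\section{Introduction}

Communications systems in which several users share a channel need pairs of sequences that do not resemble each other at any relative delay.
For complex sequences $f=(f_0,\ldots,f_{\ell-1})$ and $g=(g_0,\ldots,g_{\ell-1})$, extended by zeros in both directions, the resemblance at shift $h\in\Z$ is measured by the {\it aperiodic crosscorrelation}
\[
C_{f,g}(h)=\sum_{j\in\Z} f_j\conj{g_{j+h}},
\]
and the overall resemblance by the {\it crosscorrelation demerit factor}
\[
\CDF(f,g)=\frac{\sum_{h\in\Z}|C_{f,g}(h)|^2}{C_{f,f}(0)\,C_{g,g}(0)}.
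\]
The {\it autocorrelation demerit factor} is $\DF(f)=\CDF(f,f)-1$, the reciprocal of Golay's merit factor.

H\o holdt and Jensen \cite{HJ} found the asymptotic merit factor of cyclically shifted Legendre sequences.
Jedwab, Katz, and Schmidt \cite[Theorem 2.1]{JKS} introduced a method that also handles truncated and appended sequences, and Katz \cite{Katz} carried it over to the crosscorrelation of sequences derived from single characters.
Boothby and Katz \cite[Theorem 4.1]{BK} then determined the limit of $\CDF(f,g)$ for linear combinations of multiplicative characters, while G\"unther and Schmidt \cite[Theorem 2.3]{GS-Merit} independently studied the autocorrelation of binary sequences of this kind.
More recent probabilistic methods \cite{KLM,BKS} give the full value distribution of the polynomials attached to single characters.
The purpose of this paper is to give a simpler proof of the theorem of Boothby and Katz, which appears in its full generality as Theorem \ref{main} below.

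The original proof rests on four auxiliary results \cite[Lemmata 4.3--4.6]{BK} and on five more from \cite[Lemmata 11--15]{Katz}.
Its analytic core is a bound, with three logarithms, for the $L^1$ norm of an exponential sum over the lattice points of an octahedron.
This bound is proved in \cite[Lemma 2.2]{JKS} by cutting the octahedron into two pyramids, separating the frequencies into cases according to which of them vanish, and estimating polynomially weighted geometric sums by induction.
G\"unther and Schmidt \cite[Lemma 3.2]{GS-Norms} derive a bound of the same type from the theory of Lebesgue constants of polyhedra and Bernstein's inequality.

We keep the two pyramids but evaluate no exponential sum over them.
A pyramid is cut out by three inequalities $x<n$, $y<n$, and $n<m$.
For integers $0\leq x,n<N$, the indicator of $x<n$ is the borrow that occurs when $n$ is subtracted from $x$ modulo $N$:
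\begin{equation}\label{borrow}
[x<n]=\sigma(x-n)+\sigma(n)-\sigma(x).
\end{equation}
Here $\sigma(j)$ is the fractional part of $j/N$, and a statement in square brackets stands for $1$ if it is true and $0$ if it is false.
The Fourier coefficients of $\sigma$ have total magnitude $O(\log N)$, so each inequality costs one logarithm.
We also shorten the treatment of the main term.
The summand in $\sum_h|C_{f,g}(h)|^2$ is compared directly with a model consisting of a constant and multiples of the indicators of three planes, and the four terms of the model give the four terms of the limit.

Several ideas are inherited.
The passage through Gauss sums to Weil's bound, and the sorting of the exceptional cases into three pairings, come from \cite{JKS}.
Our Lemma \ref{complete} recasts the corresponding computations in \cite[Lemma 14]{Katz} and \cite[Section 4]{BK}, and we prove it in full.
Identity \eqref{borrow} is classical, as is the smoothing used in our last section; both are familiar from the theory of uniform distribution \cite[Chapter 1]{Montgomery}.

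The paper is arranged as follows.
Section \ref{characters} states the facts about characters that we use, and Section \ref{sequences} defines the sequences and their parameters.
Section \ref{calculations} proves the theorem.
Section \ref{weaker}, which is not needed for that proof, lowers the power of the logarithm in the hypothesis from three to two.

\section{Characters and Character Sums}\label{characters}

Let $p$ be an odd prime, and let $\epsilon(x)=\exp(2\pi i x/p)$ for $x\in\Fp$.
We write $\mchars$ for the cyclic group of multiplicative characters of $\Fp$, each extended by $\chi(0)=0$, and $\eta$ for the quadratic character.
The {\it Gauss sum} of $\chi$ is $\tau(\chi)=\sum_{a\in\Fp}\chi(a)\epsilon(a)$.
For nontrivial $\chi$ and every $x\in\Fp$, we have \cite[Theorems 5.11 and 5.12]{LN}
\begin{equation}\label{gauss}
\sum_{a\in\Fp}\chi(a)\epsilon(ax)=\tau(\chi)\conj{\chi}(x),\qquad
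|\tau(\chi)|^2=p,\qquad
\tau(\chi)\tau(\conj{\chi})=\chi(-1)p.
\end{equation}
We use {\it Weil's bound} in the following form \cite[Theorem 5.41]{LN}.
If $\theta$ generates $\mchars$, and if the monic polynomial $q\in\Fp[x]$ is not a $(p-1)$th power and has $k$ distinct roots in its splitting field, then
\begin{equation}\label{weil}
\Big|\sum_{x\in\Fp}\theta(q(x))\Big|\leq (k-1)\sqrt{p}.
\end{equation}

A complex function $\Phi$ on a finite abelian group is uniquely a linear combination of the characters of that group.
We let $\|\Phi\|$ be the sum of the magnitudes of the coefficients.
This is a norm, and $\|\Phi\Psi\|\leq\|\Phi\|\,\|\Psi\|$ because a product of characters is a character.
Composition with an affine map (a homomorphism followed by a translation) does not increase the norm, since it turns each character into a unimodular multiple of a character.

\section{The Sequences and Their Parameters}\label{sequences}

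The definitions in this section are those of \cite[Section 3]{BK}.
Let $\{f_\chi\}_{\chi\in\mchars}$ be complex numbers with $\sum_\chi|f_\chi|^2=1$, where the coefficient of the trivial character is $0$.
Put $F=\sum_\chi f_\chi\chi$, and regard $F$ also as a function of period $p$ on $\Z$.
Then
\[
f=(F(r),F(r+1),\ldots,F(r+\ell-1))
\]
is a {\it character combination sequence} with prime $p$, shift $r$, and length $\ell$.
It is {\it unimodularizable} if $|F(a)|=1$ for all $a\in\Fpu$.
In that case $f$ has at most $\ceil{\ell/p}$ zero terms, and replacing them with any complex numbers of magnitude $1$ gives a {\it unimodularization} of $f$.

Let $g$ be a second character combination sequence with the same prime and length, with shift $s$ and function $G=\sum_\chi g_\chi\chi$.
The parameters of the pair are
\begin{align*}
S_{f,g} &= \sums{\phi\chi=\psi\omega\\ \phi\not\in\{\conj{\chi},\psi,\omega\}} f_\phi g_\chi\conj{f_\psi g_\omega}\,\frac{\tau(\phi)\tau(\chi)\conj{\tau(\psi)\tau(\omega)}}{p^2}\\
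&\qquad -\sum_\phi|f_\phi g_\phi|^2-\sum_\phi|f_\phi g_{\conj{\phi}}|^2-\sum_\phi f_\phi\conj{f_{\conj{\phi}}}\,g_{\conj{\phi}}\,\conj{g_\phi}+|f_\eta g_\eta|^2,\\
U_{f,g} &= \Big|\sum_\phi f_\phi\conj{g_\phi}\Big|^2,\qquad
V_{f,g} = \Big|\sum_\phi f_\phi g_{\conj{\phi}}\,\phi(-1)\Big|^2,\\
W_f &= \sum_\phi|f_\phi|,\qquad W_g=\sum_\phi|g_\phi|,
\end{align*}
where $\phi$, $\chi$, $\psi$, and $\omega$ range over $\mchars$.

\section{The Asymptotic Demerit Factor}\label{calculations}

The limit is expressed with the function
\[
\Omega(x,y)=\sum_{n\in\Z}\max(0,1-|nx-y|)^2\qquad (x>0).
\]
The sum is locally finite, so $\Omega$ is continuous.
At most $1+2/x$ terms are nonzero, so $0\leq\Omega(x,y)\leq 1+2/x$.

\begin{theorem}[Boothby and Katz]\label{main}
Let $(f,g)$ run through a family of pairs of unimodularizable character combination sequences.
In each pair the two sequences have a common prime $p$, a common length $\ell$, and respective shifts $r$ and $s$.
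Assume that infinitely many primes occur, and that as $p\to\infty$ we have
\[
\ell/p\to\Lambda>0,\qquad S_{f,g}\to S,\qquad U_{f,g}\to U,\qquad V_{f,g}\to V
\]
for real numbers $\Lambda$, $S$, $U$, and $V$, and
\begin{equation}\label{hypothesis}
W_f^2W_g^2(\log p)^3/\sqrt{p}\to 0.
\end{equation}
Assume also that $(r-s)/p$ has a real limit $\Delta$ if $U\neq0$, and that $(r+s)/p$ has a real limit $\Sigma$ if $V\neq 0$.
Then
\begin{equation}\label{limit}
\CDF(f,g)\to \frac{2}{3}S\Lambda+\Omega\Big(\frac1\Lambda,0\Big)+U\,\Omega\Big(\frac1\Lambda,\frac\Delta\Lambda\Big)+V\,\Omega\Big(\frac1\Lambda,1+\frac\Sigma\Lambda\Big),
\end{equation}
where a term with coefficient $0$ is omitted.
The limit is the same if $f$ and $g$ are replaced with unimodularizations.
\end{theorem}

\begin{proof}
On the group $H=\{(a,b,c,d)\in\Fp^4: a+b=c+d\}$, define
\begin{align*}
K(a,b,c,d) &= F(a)G(b)\conj{F(c)G(d)},\\
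M(a,b,c,d) &= S_{f,g}/p+[a=c]+U_{f,g}\,[a=d]+V_{f,g}\,[a=-b].
\end{align*}
We evaluate $K$ and $M$ at integer points by reducing modulo $p$.
Let $Q$ be the set of $(a,b,c,d)\in\Z^4$ with $a+b=c+d$, with $r\leq a,c<r+\ell$, and with $s\leq b,d<s+\ell$.
Expanding the square shows that $|C_{f,g}(h)|^2$ is the sum of $K$ over the points of $Q$ with $d-a=h+s-r$.
Hence $\sum_h|C_{f,g}(h)|^2=\sum_Q K$.

We first show that $K$ may be replaced with $M$.
Write $n=\ell-|h|$.
The points of $Q$ with $h\geq0$ and those with $h<0$ form the two pyramids
\begin{equation}\label{pyramids}
\begin{aligned}
&(r+x,\ s+y+\ell-n,\ r+y,\ s+x+\ell-n), && 0\leq x,y<n<\ell+1,\\
&(r+x+\ell-n,\ s+y,\ r+y+\ell-n,\ s+x), && 0\leq x,y<n<\ell.
\end{aligned}
\end{equation}
Modulo $p$, each parametrization is an affine bijection from $\Fp^3$ to $H$, so it matches the characters of the two groups up to unimodular factors.
By Lemma \ref{complete} below, $K-M$ therefore satisfies the hypothesis of Lemma \ref{pyramid} in either set of coordinates, with $B=3W_f^2W_g^2p^{3/2}$.
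Taking $N$ to be the least multiple of $p$ greater than $\ell+1$, so that $N=O(p)$, we obtain
\begin{equation}\label{error}
\Big|\sum_Q(K-M)\Big|\leq 162\,(1+\log N)^3(N/p)^3\,W_f^2W_g^2\,p^{3/2},
\end{equation}
which is $o(\ell^2)$ by \eqref{hypothesis}.

Next we sum $M$.
Prescribing a value $k$ for one of
\[
a-c=d-b,\qquad a-d=c-b,\qquad a+b=c+d
\]
splits the four variables into two independent pairs.
It thus leaves $\max(0,\ell-|k-k_0|)^2$ points of $Q$, where $k_0$ is $0$, $r-s$, or $r+s+\ell-1$, respectively.
Summing over all $k$ gives $|Q|=(2\ell^3+\ell)/3$, and summing over the multiples of $p$ gives $\ell^2\,\Omega(p/\ell,k_0/\ell)$.
Therefore
\begin{align*}
\frac{1}{\ell^2}\sum_Q M
&= S_{f,g}\,\frac{2\ell^2+1}{3p\ell}+\Omega\Big(\frac p\ell,0\Big)\\
&\qquad+U_{f,g}\,\Omega\Big(\frac p\ell,\frac{r-s}{\ell}\Big)+V_{f,g}\,\Omega\Big(\frac p\ell,1+\frac{r+s-1}{\ell}\Big).
\end{align*}
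This tends to the right side of \eqref{limit} by the continuity of $\Omega$.
(If $U$ or $V$ is $0$, we use the bound $\Omega(p/\ell,y)\leq1+2\ell/p$ for the corresponding term.)
Since $C_{f,f}(0)$ and $C_{g,g}(0)$ are both $\ell+O(1)$, this proves \eqref{limit}.

Finally, unimodularization changes each $C_{f,g}(h)$ by at most $2\ceil{\ell/p}=O(1)$, and affects only the shifts with $|h|<\ell$.
By the triangle inequality, it changes $(\sum_h|C_{f,g}(h)|^2)^{1/2}$ by $O(\sqrt\ell)=o(\ell)$.
The denominator of $\CDF$ becomes $\ell^2$, so the limit is unchanged.
\end{proof}

The formula for $\DF(f)$ in \cite[Corollary 4.2]{BK} is the case $g=f$.
It remains to prove the two lemmata.
The first says that $K$ and $M$ have nearly the same Fourier transform.

\begin{lemma}\label{complete}
With $H$, $K$, and $M$ as above, every character $\xi$ of $H$ satisfies
\[
\Big|\sum_H(K-M)\,\xi\Big|\leq 3W_f^2W_g^2\,p^{3/2}.
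\]
\end{lemma}

\begin{proof}
Write $\xi(a,b,c,d)=\epsilon(ta+ub-vc-wd)$ with $t,u,v,w\in\Fp$.
We detect the condition $a+b=c+d$ with $\frac1p\sum_{x\in\Fp}\epsilon(x(a+b-c-d))$ and apply \eqref{gauss}.
This gives $\sum_HK\xi=p^2\sum\gamma T$, where the sum is over quadruples $(\phi,\chi,\psi,\omega)$ of nontrivial multiplicative characters and
\begin{align*}
\gamma &= f_\phi g_\chi\conj{f_\psi g_\omega}\;\tau(\phi)\tau(\chi)\conj{\tau(\psi)\tau(\omega)}/p^2,\\
T &= \frac1p\sum_{x\in\Fp}\conj{\phi}(x+t)\,\conj{\chi}(x+u)\,\psi(x+v)\,\omega(x+w).
\end{align*}
Note that $\sum|\gamma|=W_f^2W_g^2$.

If $\theta$ generates $\mchars$, then the summand in $T$ is $\theta(q(x))$, where
\[
q(x)=(x+t)^{e_1}(x+u)^{e_2}(x+v)^{e_3}(x+w)^{e_4}
\]
and $0<e_j<p-1$.
Let $\delta$ be $1$ if $q$ is a $(p-1)$th power, and $0$ otherwise.
If $\delta=0$, then $|T|\leq3/\sqrt p$ by \eqref{weil}.
If $\delta=1$, then no value occurs just once among $t,u,v,w$, so $q$ has at most two roots and $|T-1|\leq2/p$.
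In both cases $|T-\delta|\leq3/\sqrt p$, so it suffices to show that $p^2\sum\gamma\delta=\sum_HM\xi$.

Put
\begin{align*}
P&=[\phi\chi=\psi\omega], & X&=[\phi=\psi,\ \chi=\omega],\\
Y&=[\phi=\omega,\ \chi=\psi], & Z&=[\phi=\conj\chi,\ \psi=\conj\omega].
\end{align*}
We have just seen that $\delta=0$ unless $t,u,v,w$ are all equal or form two distinct pairs.
In the first case $\delta=P$, and in the second $\delta$ is $X$, $Y$, or $Z$ according to the pairing.
Thus
\begin{equation}\label{delta}
\begin{split}
\delta&=(P-X-Y-Z)\,[t=u=v=w]+X\,[t=v,\ u=w]\\
&\qquad+Y\,[t=w,\ u=v]+Z\,[t=u,\ v=w].
\end{split}
\end{equation}
By orthogonality, the sums over $H$ of $\xi/p$, $[a=c]\,\xi$, $[a=d]\,\xi$, and $[a=-b]\,\xi$ are $p^2$ times the four brackets in \eqref{delta}, in that order.
So we need only compare coefficients.
From \eqref{gauss} and $\sum|f_\phi|^2=\sum|g_\chi|^2=1$, we read off
\[
\sum\gamma X=1,\qquad\sum\gamma Y=U_{f,g},\qquad\sum\gamma Z=V_{f,g}.
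\]
Since $X,Y,Z\leq P$, we also have
\[
P-X-Y-Z=P(1-X)(1-Y)(1-Z)-XY-XZ-YZ+XYZ.
\]
Summed against $\gamma$, the five terms on the right give the five terms in the definition of $S_{f,g}$, in order.
Indeed, the last four select the quadruples $(\phi,\phi,\phi,\phi)$, $(\phi,\conj\phi,\phi,\conj\phi)$, $(\phi,\conj\phi,\conj\phi,\phi)$, and $(\eta,\eta,\eta,\eta)$, for which the product of Gauss sums in $\gamma$ is $p^2$.
Hence $\sum\gamma(P-X-Y-Z)=S_{f,g}$.
\end{proof}

The second lemma passes from complete sums to sums over a pyramid.

\begin{lemma}\label{pyramid}
Suppose that $E\colon\Fp^3\to\C$ satisfies $|\sum_{\Fp^3}E\,\xi|\leq B$ for every character $\xi$ of $\Fp^3$.
If $N$ is a multiple of $p$ and $m$ is an integer with $0\leq m<N$, then
\[
\Big|\sum_{0\leq x,y<n<m}E(x,y,n)\Big|\leq27\,(1+\log N)^3(N/p)^3B.
\]
\end{lemma}

\begin{proof}
Identify $\ZN$ with $\{0,\ldots,N-1\}$, and regard $E$ as a function on $(\ZN)^3$.
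The sum of $E$ against a character of this group is $0$ unless the character has period $p$ in each variable, and then it has magnitude at most $(N/p)^3B$.
So every function $\Phi$ on $(\ZN)^3$ satisfies
\begin{equation}\label{completion}
\Big|\sum_{(\ZN)^3}\Phi E\Big|\leq\|\Phi\|\,(N/p)^3B.
\end{equation}

Let $\sigma(j)=j/N$ for $0\leq j<N$, viewed as a function on $\ZN$.
Its mean is less than $1/2$.
Since $\sum_{j=0}^{N-1}jz^j=N/(z-1)$ when $z^N=1\neq z$, its $k$th Fourier coefficient for $0<k<N$ has magnitude
\[
\frac{1}{2N\sin(\pi k/N)}\leq\frac{1}{4\min(k,N-k)}.
\]
Thus $\|\sigma\|\leq1+\log N$.
Identity \eqref{borrow} holds because $N\sigma(x-n)$ is $x-n$ if $x\geq n$ and $x-n+N$ if $x<n$.
It shows that
\begin{equation}\label{inequality}
\big\|[x<n]\big\|\leq3(1+\log N),
\end{equation}
and likewise for $[y<n]$ and $[n<m]$.
Now take $\Phi=[x<n]\,[y<n]\,[n<m]$ in \eqref{completion}.
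\end{proof}

\section{Two Logarithms Suffice}\label{weaker}

The third inequality, $n<m$, only restricts the shift $h$.
Since the terms $|C_{f,g}(h)|^2$ are nonnegative, this restriction can be smoothed, which saves its logarithm.

\begin{theorem}
Theorem \ref{main} remains true when \eqref{hypothesis} is replaced with the assumption that $\beta=W_f^2W_g^2(\log p)^2/\sqrt p$ tends to $0$.
\end{theorem}

\begin{proof}
Hypothesis \eqref{hypothesis} was used only to show that the left side of \eqref{error} is $o(p^2)$.
Keep $N$ as before, and fix one of the pyramids in \eqref{pyramids}, with its bound $m\in\{\ell,\ell+1\}$ on $n$.
Let $E(x,y,n)$ be $K-M$ in its coordinates.
For $0\leq n<N$, put
\[
D(n)=\sum_{0\leq x,y<n}E(x,y,n),\qquad\lambda(n)=[n<m].
\]
We must show that $\sum\lambda D=o(p^2)$.
For any function $\mu$ on $\ZN$, we may take $\Phi=[x<n]\,[y<n]\,\mu(n)$ in \eqref{completion} and use \eqref{inequality} and Lemma \ref{complete} to obtain
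\begin{equation}\label{weighted}
\sum\mu D=O(\|\mu\|\,\beta p^2).
\end{equation}
The indicator of a single point has norm $1$, so $D(n)=O(\beta p^2)$ for every $n$.

The contribution of $K$ to $D(n)$ is a squared magnitude, and so is nonnegative.
The contribution of $M$ is real: exchanging $(\phi,\chi)$ with $(\psi,\omega)$ shows that $S_{f,g}=\sum\gamma(P-X-Y-Z)$ equals its conjugate.
Moreover, $S_{f,g}$ is bounded for large $p$, and each of the congruences $a\equiv c$ and $a\equiv-b$ modulo $p$ holds for $O(p)$ pairs $(x,y)$.
The congruence $a\equiv d$ depends only on $n$, and holds for $N/p=O(1)$ values of $n$.
For all other $n$ we therefore have $D(n)\geq-O(p)$.
Let $k=\ceil{\beta p}$, which is $O(\beta p)$ since $W_f,W_g\geq1$.
It follows that
\begin{equation}\label{onesided}
\sum\mu D\geq-O(\beta p^2)
\end{equation}
whenever $0\leq\mu\leq1$ and $\mu$ is supported on at most $4k$ points.

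For large $p$ we have $k\leq m$.
Let $J^+$ and $J^-$ be the images in $\ZN$ of $\{0,\ldots,m+k-2\}$ and $\{k-1,\ldots,m-1\}$, and set
\[
\lambda^\pm(n)=\frac1k\sum_{j=0}^{k-1}[n+j\in J^\pm].
\]
Then $0\leq\lambda^-\leq\lambda\leq\lambda^+\leq1$, and the three functions agree outside a set of at most $4k$ points.
The coefficient of a character in $\lambda^\pm$ is its coefficient in the indicator of $J^\pm$ times its mean over $\{0,\ldots,k-1\}$.
The Cauchy--Schwarz inequality and Parseval's identity thus give $\|\lambda^\pm\|\leq\sqrt{N/k}=O(\beta^{-1/2})$, so $\sum\lambda^\pm D=O(\beta^{1/2}p^2)$ by \eqref{weighted}.
Applying \eqref{onesided} to $\lambda-\lambda^-$ and to $\lambda^+-\lambda$, we find that
\[
\sum\lambda^-D-O(\beta p^2)\leq\sum\lambda D\leq\sum\lambda^+D+O(\beta p^2).
\]
Hence $\sum\lambda D=O(\beta^{1/2}p^2)=o(p^2)$.
\end{proof}

\end{document}
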